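\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cl}{cl}
\newcommand{\V}{\mathcal V}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\LL}{\mathcal L}
\newcommand{\CP}{\mathrm{CP}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\nil}{\varnothing}
\newcommand{\fr}{\preccurlyeq}
\newcommand{\pu}{\sqsubseteq}
\newcommand{\sub}{\subseteq}
\newcommand{\cat}{{}^\frown}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Cell complexes and almost free algebras]{Cell complexes and the Mekler--Shelah conjecture on almost free algebras}
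\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In which cardinalities does a variety of algebras contain an almost free algebra that is essentially non-free? Mekler and Shelah gave a sufficient condition: for some $n$, the variety satisfies the $n$-construction principle and the cardinal carries an almost free family of countable sets of height $n$. They conjectured that the condition is also necessary. We prove their conjecture, in ZFC and for every variety in a countable language. Consequently, the essentially non-free spectra of varieties form a countable chain. The proof views an algebra as a cell complex and rests on a singular compactness theorem for a graded, relative notion of freeness.
\end{abstract}
\maketitle

\section*{Introduction}

Shelah's singular compactness theorem \cite{S} confines the study of almost free algebras to regular cardinals. An algebra of regular uncountable size $\lambda$ is \textsl{almost free} if it is the union of a smooth chain of smaller free subalgebras. It may fail to be free for a superficial reason. For instance, among abelian groups of exponent $6$, the sum of $\aleph_1$ groups of order $3$ and $\aleph_0$ groups of order $2$ is not free, but becomes free when a large free group is added to it. An algebra that cannot be repaired in this way is \textsl{essentially non-free}. The \textsl{essentially non-free spectrum} of a variety is the class of sizes of its almost free, essentially non-free algebras.

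The spectrum depends on both algebra and set theory. Eklof and Mekler \cite{EM1} showed that it is non-empty if and only if the variety satisfies the \textsl{construction principle}, a condition on countable free algebras. If $V=L$, this principle determines the spectrum. For abelian groups, Shelah \cite{S2} identified the spectrum in ZFC: it consists of the sizes of those families of countable sets that have no transversal although all their smaller subfamilies do. He analyzed such families by means of trees of stationary sets of finite height, called \textsl{$\lambda$-systems}.

Mekler and Shelah \cite{MS} refined the construction principle into a sequence of principles $\CP_n$. They observed that $\CP_n$, together with a family based on a $\lambda$-system of height $n$, puts $\lambda$ in the spectrum. They conjectured \cite[\S1]{MS} that every member of every spectrum arises in this way. As evidence they proved it consistent, relative to large cardinals, that $\aleph_n$ lies in the spectrum of a variety exactly when $\CP_n$ holds. To our knowledge the conjecture has remained open; see \cite{HPQ} for recent work on the construction principle. We prove it here.

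\textsl{Theorem (informal version):} To every almost free, essentially non-free algebra of size $\lambda$ one can attach a positive integer $m$ such that its variety satisfies $\CP_m$, and there is an almost free family of countable sets based on a $\lambda$-system of height $m$.

The difficulty lies in obtaining the same $m$ in both conclusions, and in doing so without assuming that subalgebras of free algebras are well behaved.

Our approach comes from Beke and Rosick\'y \cite{BR}, who build on Hodges's exposition \cite{H} of an argument of Shelah. They express relative freeness by attaching cells. They also show that singular compactness has little to do with what a basis is: what matters is that bases extend along suitable morphisms, so that they can be carried up smooth chains. We use this latitude to weaken the notion of basis. A presentation makes any algebra into a cell complex. An ordinary basis gives a rich family of subcomplexes, all of whose unions are free factors. A \textsl{$j$-basis} asks this only of unions of $j$ subcomplexes, and only on countable approximations. The integer $m$ is the least $j$ for which the algebra has no $j$-basis.

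The principle $\CP_m$ then comes from $m$ subcomplexes whose union misbehaves. The $\lambda$-system comes from trading these $m$ subcomplexes, one at a time, for stationary sets. Singular compactness for $j$-bases guarantees that each trade takes place at a regular cardinal.

\section{The main theorem}

Throughout, $\V$ is a variety of finitary algebras in a countable language and $\lambda$ is a regular uncountable cardinal. The free algebra on $Z$ is $F(Z)$; it may be empty if $Z$ is. We write $B[Z]$ for the coproduct of $B$ and $F(Z)$, and $B[\omega]$ when $Z$ is countably infinite. A subalgebra $H$ of $L$ is a \textsl{free factor} if $L=H[Z]$ for some $Z$. A chain is \textsl{smooth} if it is continuous at limit ordinals. The next three definitions are those of \cite[\S1]{MS}.

\begin{defn}
An algebra $A$ of cardinality $\lambda$ is \textsl{almost free} if it is the union of a smooth chain, of length $\lambda$, of free subalgebras of cardinality less than $\lambda$. It is \textsl{essentially free} if $A[Z]$ is free for some $Z$, and \textsl{essentially non-free} otherwise.
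\end{defn}

\begin{defn}\label{cp}
Let $n\geq1$. The variety satisfies $\CP_n$ if there are countable free algebras $H\sub I$ and a basis of $H$, partitioned into infinite blocks $Z_1,\dots,Z_n$, such that
\begin{itemize}
\item[(1)] every subset of the basis whose intersection with some block is finite generates a free factor of $I[\omega]$;
\item[(2)] $H$ is not a free factor of $I[\omega]$.
\end{itemize}
\end{defn}

Merging two blocks shows that $\CP_{n+1}$ implies $\CP_n$.

\begin{example}
Abelian groups satisfy every $\CP_n$. Let $I$ have generators $w_k$ and $z_{i,k}$, for $k<\omega$ and $1\leq i\leq n$, and relations $2w_{k+1}=w_k+\sum_i z_{i,k}$. Take $Z_i=\{z_{i,k}\mid k<\omega\}$; then $I/H\cong\mathbb Z[1/2]$. A variety satisfying $\CP_1$ but not $\CP_2$ is constructed in \cite[\S2]{MS}.
\end{example}

\begin{defn}
A \textsl{$\lambda$-system of height $n$} is a tree $S$ of sequences of ordinals of length at most $n$, with a cardinal $\lambda_\nu$ and a set $B_\nu$ for each $\nu\in S$. One requires that $\lambda_\nil=\lambda$, that $B_\nil=\nil$, and that $\nu$ is a final node if and only if $\lambda_\nu=\aleph_0$. Moreover, for each non-final $\nu$,
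\begin{itemize}
\item[(1)] $E_\nu=\{\varepsilon\mid\nu\cat\varepsilon\in S\}$ is a stationary subset of $\lambda_\nu$;
\item[(2)] $\lambda_{\nu\cat\varepsilon}\leq|B_{\nu\cat\varepsilon}|<\lambda_\nu$ for $\varepsilon\in E_\nu$;
\item[(3)] the sets $B_{\nu\cat\varepsilon}$ increase with $\varepsilon$, continuously at those limit points of $E_\nu$ that belong to $E_\nu$.
\end{itemize}
A family of countable sets $s_\eta$, indexed by the final nodes, is \textsl{based on} the system if $s_\eta\sub\bigcup_i B_{\eta|i}$ for all $\eta$. It is \textsl{almost free} if each subfamily of smaller cardinality has a transversal, that is, an injective choice function. We write $\T_n(\lambda)$ if some almost free family is based on a $\lambda$-system of height $n$.
\end{defn}

The following is Theorem 1.1 of \cite{MS}, where it is extracted from \cite{EM}.

\begin{thm}\label{known}
If $\V$ satisfies $\CP_n$ and $\T_n(\lambda)$ holds, then $\V$ contains an almost free, essentially non-free algebra of cardinality $\lambda$.
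\end{thm}

The conjecture of Mekler and Shelah is its converse.

\begin{thm}\label{main}
Suppose $\V$ contains an almost free, essentially non-free algebra of cardinality $\lambda$. Then there is an integer $m\geq1$ such that $\V$ satisfies $\CP_m$ and $\T_m(\lambda)$ holds.
\end{thm}

Let $c(\V)\leq\omega$ be the supremum of the $n$ for which $\V$ satisfies $\CP_n$, with $c(\V)=0$ if there is none. The two theorems combine to give

\begin{cor}
The essentially non-free spectrum of $\V$ consists of those $\lambda$ such that $\T_n(\lambda)$ holds for some integer $n$ with $1\leq n\leq c(\V)$. In particular, there are only countably many such spectra, and they are linearly ordered by inclusion.
\end{cor}

Section 2 contains the algebra that we need, almost all of it concerning countable algebras. Section 3 transfers it to cell complexes and defines $m$. Singular compactness is proved in section 4 and $\CP_m$ in section 5. The last section establishes $\T_m(\lambda)$, with separate arguments for $m\geq2$ and $m=1$, and compares the proof with earlier work.

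\section{Preliminaries on stably free maps}

\subsection{Cancellation}
A homomorphism $R\to C$ is \textsl{stably free} if $C[W]\cong R[Z]$ under $R$, for some sets $W$ and $Z$. An algebra $C$ is stably free if $F(\nil)\to C$ is; this is another name for essentially free. Stably free maps are injective, because $R\to R[Z]$ has a retraction unless $R$ is empty.

\begin{lemma}\label{stable}
\textup{(a)} Stably free maps are closed under pushouts and under composition of smooth chains, finite or transfinite.

\textup{(b)} If $g$ and $gf$ are stably free, so is $f$.

\textup{(c)} If $R\to C$ is stably free and $C$ is countable, then $C[\omega]\cong R[\omega]$ under $R$.
\end{lemma}

\begin{proof}
(a) Pushouts commute with adjoining free generators. Given a smooth chain with $C_{i+1}[W_i]\cong C_i[Z_i]$, the algebras $C_i[\coprod_{k<i}W_k]$ form a smooth chain in which each step adjoins free generators.

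(b) Let $f:R\to B$ and $g:B\to C$. If $C[W]\cong B[Z]$ and $C[W']\cong R[Z']$, then $B[Z][W']\cong C[W][W']\cong R[Z'][W]$ under $R$.

(c) By going back and forth, an isomorphism $C[W]\cong R[Z]$ restricts to one with $W$ and $Z$ countable. Adjoin $\omega$ further generators to both sides.
\end{proof}

In particular, $R\to C$, $R\to C[W]$ and $R[W]\to C[W]$ are either all stably free or none of them is.

\subsection{Primitive tuples and pure maps}
A finite tuple $z$ in a countable stably free algebra $C$ is \textsl{primitive} if the evaluation map $F(z)\to C$ is stably free. Equivalently, $z$ is part of a basis of $C[\omega]$. If $C\cong F(\omega)$, this means that $z$ is part of a basis of $C$, since $C$ and $C[\omega]$ are then isomorphic over any finite subset of $C$. Lemma~\ref{stable} gives at once

\begin{lemma}\label{prim}
Let $v$ be primitive in $C$ and let $u$ lie in the subalgebra $F(v)$. Then $u$ is primitive in $C$ if and only if it is primitive in $F(v)$. If this is so and $(v,z)$ is primitive in $C$, then $(u,z)$ is primitive in $C$. \qed
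\end{lemma}

A map $R\to C$ of countable stably free algebras is \textsl{pure} if $R[\omega]\to C[\omega]$ preserves primitive tuples. By Lemma~\ref{prim}, it suffices to test the finite subsets of one basis of $R[\omega]$, and pure maps also reflect primitivity. Hence, if $g$ is pure and $f$ has countable stably free domain, $gf$ is pure if and only if $f$ is. Pure maps are injective, and purity is unaffected by adjoining the same countable set of free generators to both algebras. Stably free maps between countable stably free algebras are pure.

The next argument occurs in the characterization of $\CP_n$ in \cite[\S4]{MS}.

\begin{lemma}\label{finite}
Let $R\to C$ be a stably free map of countable stably free algebras, and $z$ a finite tuple in $C$. If $R[z]\to C$ is pure, then it is stably free.
\end{lemma}

\begin{proof}
After adjoining free generators, we may assume $R=F(b)$ and $C=F(b,c)$ with $b$, $c$ countable. Choose a finite $b_0\sub b$ such that $z$ lies in $F(b_0,c)$. By purity, $F(b_0,z)\to C$ is stably free. By cancellation, so is $F(b_0,z)\to F(b_0,c)$. Now adjoin $b\setminus b_0$ to both sides.
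\end{proof}

\subsection{Countable chains}
The two lemmas below are non-additive forms of Pontryagin's criterion and of Hill's theorem \cite{Hi} on countable unions of pure free subgroups. In both, $\beta$ is a countable limit ordinal.

\begin{lemma}\label{pont}
Let $(C_i)_{i\leq\beta}$ be a smooth chain. Suppose that for all $i<\beta$ the algebra $C_i$ is countable and stably free, and $C_i\to C_{i+1}$ is pure. Then $C_\beta$ is stably free and each $C_i\to C_\beta$ is pure.
\end{lemma}

\begin{proof}
By induction on $\beta$ and passage to a cofinal sequence, assume $\beta=\omega$. All maps are injective. Choose primitive tuples $z_n$ in $C_n[\omega]$ such that the subalgebras $F(z_n)$ increase and exhaust $C_\omega[\omega]$. The inclusions $F(z_n)\to F(z_{n+1})$ are stably free by Lemma~\ref{prim}, hence so are the inclusions $F(z_n)\to C_\omega[\omega]$. Thus $C_\omega$ is stably free. A primitive tuple of $C_i[\omega]$ lies in some $F(z_n)$ with $n\geq i$ and is primitive there, so it is primitive in $C_\omega[\omega]$.
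\end{proof}

\begin{lemma}\label{hill}
Let $(R_i\to C_i)_{i\leq\beta}$ be a map of smooth chains. Suppose that for all $i<\beta$,
\begin{itemize}
\item[(1)] $R_i\to C_i$ is a stably free map of countable stably free algebras;
\item[(2)] the map from the pushout $R_{i+1}\amalg_{R_i}C_i$ to $C_{i+1}$ is pure.
\end{itemize}
Then $R_\beta\to C_\beta$ is stably free.
\end{lemma}

\begin{proof}
Put $R=R_\beta$ and $C_i'=R\amalg_{R_i}C_i$. Algebras under $R$ form a variety in a countable language. In that variety the $C_i'$, $i<\beta$, are stably free, and they form a smooth chain with colimit $C_\beta$.

Write $C_i[\omega]=R_i[c]$ and let $z\sub c$ be finite. By (2), the map $R_{i+1}[z]\to C_{i+1}[\omega]$ is pure, so it is stably free by Lemma~\ref{finite}. Its pushout $R[z]\to C'_{i+1}[\omega]$ is stably free too. This says that $C_i'\to C'_{i+1}$ is pure in the variety of algebras under $R$. Apply Lemma~\ref{pont} in that variety.
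\end{proof}

\section{Cell complexes}

From now on, $A$ is an almost free, essentially non-free algebra of cardinality $\lambda$. Fix a presentation of $A$ with $\lambda$ generators and relations. We call both of these \textsl{cells}, and identify the set of cells with $\lambda$. A \textsl{subcomplex} is a subset $X\sub\lambda$ that contains all generators occurring in its relations. It presents an algebra $A_X$, which need not embed in $A=A_\lambda$. The assignment $X\mapsto A_X$ takes directed unions to colimits, and $A_{X\cup Y}$ is the pushout of $A_X$ and $A_Y$ over $A_{X\cap Y}$.

\subsection{L\"owenheim--Skolem arguments}
Let $f$ assign a countable subset of a set $Y$ to each finite subset of $Y$. The family of all $K\sub Y$, of any cardinality, that are closed under $f$ will be called a \textsl{club on $Y$}. For sets of ordinals we always say `closed unbounded' in full.

A club on $Y$ contains $Y$ and is closed under intersections and directed unions. The least member $\cl(S)$ containing $S$ is the union of the countable sets $\cl(t)$, for finite $t\sub S$. A countable intersection of clubs is a club. If for each $y\in Y$ we are given a club $\C_y$ on some $Y_y\sub Y$, then
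\[ \{K\sub Y\mid K\cap Y_y\in\C_y\text{ for all }y\in K\} \]
is a club. Clubs on a subcomplex are tacitly required to consist of subcomplexes. \textsl{Almost all $N$} means all countable members of some club on $\lambda$.

\begin{lemma}\label{freeclub}
Suppose $A_Y=F(Z)$. There is a club on $Y$ such that, for every union $D$ of its members, $A_D$ maps isomorphically onto $F(Z')$ for some $Z'\sub Z$.
\end{lemma}

\begin{proof}
Express each generator $g\in Y$ as a term $s_g$ in a finite set $Z_g\sub Z$, and each $z\in Z$ as a term $t_z$ in the generators. Require a member of the club that contains $g$ to contain the generators occurring in $t_z$, for $z\in Z_g$, and finitely many relations implying $g=s_g\big((t_z)_z\big)$. A union $D$ of members inherits this property. With $Z'=\bigcup_{g\in D}Z_g$, the terms define inverse isomorphisms between $A_D$ and $F(Z')$.
\end{proof}

We use two standard facts about $L_{\omega_1\omega}$; see \cite{K}. First, by Scott's theorem, for any countable structure in a countable language there is a countable fragment containing a sentence that characterizes it among countable structures, and formulas that define the orbits of its finite tuples. Second, for a countable fragment $\LL$, the $\LL$-elementary substructures of any structure include a club.

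Take such a fragment $\LL$ for $F(\omega)$. Let $\E$ be a club on $\lambda$ such that $A_K\to A$ is an $\LL$-elementary embedding for all $K\in\E$. Since $A$ is almost free, there is a closed unbounded set $\Delta$ of ordinals $\delta\in\E$ for which $A_\delta$ is free, on an infinite basis $Z_\delta$. For $\delta\in\Delta$, fix a club $\C_\delta\sub\E$ on $\delta$ as in Lemma~\ref{freeclub}.

The inclusion of $F(\omega)$ in a free algebra on a larger set is $\LL$-elementary. It follows that $A$ satisfies the Scott sentence of $F(\omega)$, so $A_N\cong F(\omega)$ for all countable $N\in\E$. Call a tuple \textsl{primitive in $A$} if it satisfies the formula defining primitivity in $F(\omega)$. If $K\in\E$ is countable or belongs to $\Delta$, then a tuple of $A_K$ is primitive in $A$ if and only if it is part of a basis of $A_K$.

\subsection{Good and pure subcomplexes}

\begin{defn}
Let $X\sub Y$ be subcomplexes. Write $X\fr Y$ if the map $A_{X\cap N}\to A_{Y\cap N}$ is stably free for almost all $N$. Write $X\pu Y$ if it is a pure map of stably free algebras for almost all $N$. Call $X$ \textsl{good} if $X\fr\lambda$, and \textsl{pure} if $X\pu\lambda$.
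\end{defn}

For countable $Y$, these relations are simply properties of $A_X\to A_Y$.

\begin{prop}\label{rules}
\begin{itemize}
\item[(a)] Let $X\sub Y\sub Y'$. If $Y\fr Y'$, then $X\fr Y$ if and only if $X\fr Y'$. The same holds for $\pu$.
\item[(b)] If $X\cap Y\fr Y$, then $X\fr X\cup Y$.
\item[(c)] If $X\cap Y\fr Y$ and $X\cap Y\sub X'\pu X$, then $X'\cup Y\pu X\cup Y$.
\item[(d)] If $(X_i)$ is a smooth chain with $X_i\fr X_{i+1}$ at each step, then $X_0\fr\bigcup_iX_i$.
\item[(e)] The union of a smooth chain of pure subcomplexes is pure.
\item[(f)] Let $(Y_i)_{i\leq\beta}$ be a smooth chain, with $\beta$ a limit ordinal. Suppose that for all $i<\beta$,
\[ \nil\fr D\cap Y_i\fr Y_i\quad\text{and}\quad (D\cap Y_{i+1})\cup Y_i\pu Y_{i+1}. \]
Then $D\cap Y_\beta\fr Y_\beta$.
\item[(g)] If $\nil\fr X\fr Y$, then $X\cup K\pu Y$ for all $K$ in some club on $Y$.
\end{itemize}
\end{prop}

\begin{proof}
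For (a), (b) and (c), intersect with $N$ and so assume that all sets are countable. Then (a) and (b) were shown in section 2. In (c), write $A_Y[\omega]=A_{X\cap Y}[Z]$. After adjoining $\omega$ generators, the map in question becomes $A_{X'}[Z]\to A_X[Z]$, which is pure.

For (d), (e) and (f), note that almost every $N$ is the trace on $\lambda$ of a countable elementary submodel $N^*$ of a large $H(\chi)$ containing the data. The hypotheses with index $i\in N^*$ then hold at $N$. The terms of the chain with index in $N^*$, intersected with $N$, form a countable smooth chain. Its union is the intersection of $N$ with the union of the given chain. Now (d) follows from Lemma~\ref{stable}, and (f) from Lemma~\ref{hill}. In (e), Lemma~\ref{pont} shows that the union is stably free and that each of its primitive tuples is primitive at some stage, which suffices.

For (g), let $W$ and $W'$ be countably infinite sets. For $N\sub Y$, let $\mathfrak B_N$ be the algebra $A_N[W][W']$ with a predicate for the image of $A_{X\cap N}[W]$. There is a club on $Y$ whose countable members $N$ have two properties. The structure $\mathfrak B_N$ is isomorphic to the pair $\big(F(b,c),F(b)\big)$, with $b$, $c$ countably infinite; and $\mathfrak B_N$ is a substructure of $\mathfrak B_Y$, elementary for the fragment that Scott's theorem attaches to this pair.

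It suffices to prove $(X\cap N)\cup K\pu N$ for countable members $K\sub N$ of this club. Write $\mathfrak B_K=\big(F(b,c),F(b)\big)$ and $A_{X\cap N}[W]=F(b')$. Each finite $z\sub c$ is fixed by some isomorphism $\mathfrak B_K\to\mathfrak B_N$. Therefore $b'\cup z$ is part of a basis of $A_N[W][W']$. Since $A_{(X\cap N)\cup K}[W][W']$ is the pushout $F(b',c)$, purity follows.
\end{proof}

We have seen that $\nil$ is good, so good subcomplexes are pure. Members of $\E$ are pure. By Lemma~\ref{freeclub}, every union $D$ of members of $\C_\delta$ satisfies $\nil\fr D\fr\delta$. We will constantly use the following consequences of (a): \textsl{if $X\sub Y$ are both good then $X\fr Y$, and if $X\fr Y$ with $Y$ good then $X$ is good.} The same holds for pure subcomplexes and $\pu$.

\subsection{The integer $m$}

\begin{defn}
Let $X$, $Y$ be subcomplexes and $j<\omega$. A \textsl{$j$-basis of $Y$ over $X$} is a club on $Y$ such that $(X\cap Y)\cup D$ is good whenever $D$ is a union of at most $j$ of its members (possibly none). If one exists, $Y$ is \textsl{$j$-free over $X$}.
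\end{defn}

\begin{prop}
There is a $j$ such that $\lambda$ is not $j$-free over $\nil$.
\end{prop}

\begin{proof}
Otherwise, intersecting countably many clubs gives a club $\C$ such that all finite unions of members are good. We claim that $A_{X\cap Y}\to A_Y$ is stably free whenever $Y\in\C$ and $X$ is such a union. The case $X=\nil$, $Y=\lambda$ contradicts the assumption on $A$.

Use induction on $|Y|$. For countable $Y$, the claim holds because $X\cap Y$ and $Y$ are good. Otherwise, write $Y$ as the union of a smooth chain $(Y_i)$, where $Y_0=\nil$ and the other terms are smaller members of $\C$. The step from $(X\cap Y)\cup Y_i$ to $(X\cap Y)\cup Y_{i+1}$ induces a pushout of $A_{(X\cup Y_i)\cap Y_{i+1}}\to A_{Y_{i+1}}$. This map is stably free by induction, and Lemma~\ref{stable}(a) applies.
\end{proof}

Let $m$ be the least such $j$. Since $\nil$ is good, $m\geq1$. We shall prove Theorem~\ref{main} for this $m$.

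\section{Subcomplex games}\label{games}

In this section we assume $m\geq2$. Fix an $(m-1)$-basis $\M$ of $\lambda$ over $\nil$, and call its members \textsl{models}. Thus intersections and directed unions of models are models, and
\begin{equation}\label{few}
\text{every union of fewer than $m$ models is good.}
\end{equation}
Any smaller club can serve as $\M$ equally well. Clubs on a model will be taken to consist of models.

\subsection{Restriction and purity}

\begin{lemma}\label{restrict}
Let $X$ be a union of fewer than $m$ models, $\C$ a $j$-basis of the model $Y$ over $X$, and $Y'\in\C$. Then the members of $\C$ contained in $Y'$ form a $j$-basis of $Y'$ over $X$.
\end{lemma}

\begin{proof}
Let $D\sub Y'$ be a union of at most $j$ members of $\C$, and $P=(X\cap Y')\cup D$. The intersection of $P$ with $X\cap Y$ is $X\cap Y'$, and $X\cap Y'\fr X\cap Y$ by \eqref{few}. By \ref{rules}(b), $P\fr(X\cap Y)\cup D$, and the latter is good.
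\end{proof}

The next lemma says that adding one model too many still leaves a pure subcomplex.

\begin{lemma}\label{onemore}
Let $1\leq j\leq m$ and let $X$ be a union of at most $m+1-j$ models. Suppose the model $Y$ is $(j-1)$-free over $X$. Then there is a club on $Y$ such that $(X\cap Y)\cup D$ is pure for every union $D$ of at most $j$ of its members.
\end{lemma}

\begin{proof}
For $j=1$ this is \ref{rules}(g). We use induction on $j$ and, for fixed $j\geq2$, on $|Y|$. If $Y$ is countable, the club $\{Y\}$ will do.

Otherwise, let $\C$ be a $(j-1)$-basis of $Y$ over $X$, and write $Y$ as the union of a smooth chain $(Y_i)$ of smaller members of $\C$. By Lemma~\ref{restrict}, $\C$ restricts to a $(j-1)$-basis of each $Y_i$ over $X$. Hence it also restricts to a $(j-2)$-basis of $Y_{i+1}$ over $X\cup Y_i$. The induction hypotheses give a club $\mathcal P_i$ for the data $(j,X,Y_i)$ and a club $\mathcal Q_i$ for the data $(j-1,X\cup Y_i,Y_{i+1})$. Consider the club of those $K\in\C$ such that $K\cap Y_0\in\mathcal P_0$, and $K\cap Y_{i+1}\in\mathcal P_{i+1}\cap\mathcal Q_i$ whenever $K$ meets $Y_{i+1}\setminus Y_i$.

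Let $K_1,\dots,K_j$ belong to this club, and put $U=X\cup K_1\cup\dots\cup K_j$. We show by induction that each $U\cap Y_i$, and finally $U\cap Y$, is pure. The case $i=0$ is clear, and \ref{rules}(e) handles limits. If every $K_r$ meets $Y_{i+1}\setminus Y_i$, then $U\cap Y_{i+1}$ is pure by the choice of $\mathcal P_{i+1}$.

In the remaining case, let $G$ be the union of $X\cap Y_{i+1}$ with the sets $K_r\cap Y_{i+1}$, for the at most $j-1$ indices $r$ such that $K_r$ meets $Y_{i+1}\setminus Y_i$. Both $G$ and $G\cap Y_i$ are good, so $G\cap Y_i\fr G$. Since $U\cap Y_i\pu Y_i$, rule \ref{rules}(c) gives
\[ U\cap Y_{i+1}=(U\cap Y_i)\cup G\;\pu\; Y_i\cup G. \]
The right-hand side is pure by the choice of $\mathcal Q_i$.
\end{proof}

\subsection{Extending bases along smooth chains}
For the rest of this section, fix $1\leq j\leq m$ and a union $X$ of $m-j$ models. The terms `$j$-free' and `$j$-basis' refer to $X$. For models $Y\sub Y'$, write
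\[ Y\lhd Y'\quad\text{if $Y'$ is $(j-1)$-free over $X\cup Y$.} \]
For example, $Y\lhd Y'$ whenever $Y$ belongs to a $j$-basis of $Y'$.

This relation is transitive. Indeed, let $Y\lhd Y'\lhd Y''$. Take at most $j-1$ members of the club witnessing the second relation, whose traces on $Y'$ lie in the club witnessing the first. Let $U$ be their union with $X\cup Y$. Then $U\cap Y'\fr Y'$, so $U\cap Y''\fr(U\cap Y'')\cup Y'$ by \ref{rules}(b), and the last set is good.

Suppose that $Y\lhd Y'$ and that $Y'$ is $j$-free. Intersecting three clubs, choose a club $\C(Y,Y')$ on $Y'$ that is a $j$-basis over $X$, is a $(j-1)$-basis over $X\cup Y$, and satisfies the conclusion of Lemma~\ref{onemore} for the data $(j,X\cup Y,Y')$.

\begin{lemma}\label{chain}
Let $(Y_i)_{i\leq\beta}$ be a smooth chain of models, with $\beta$ a limit ordinal. Suppose that $Y_i$ is $j$-free and $Y_i\lhd Y_{i+1}$ for all $i<\beta$. Let $\C$ be a $j$-basis of $Y_0$. Then the models $K\sub Y_\beta$ such that
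\begin{itemize}
\item[(1)] $K\cap Y_0\in\C$, and
\item[(2)] $K\cap Y_{i+1}\in\C(Y_i,Y_{i+1})$ whenever $K$ meets $Y_{i+1}\setminus Y_i$
\end{itemize}
form a $j$-basis of $Y_\beta$.
\end{lemma}

\begin{proof}
These models form a club, and $X\cap Y_\beta$ is good by \eqref{few}. Let $K_1,\dots,K_j$ be members, not necessarily distinct, and put $U=X\cup K_1\cup\dots\cup K_j$. In the set
\[ P_i=(U\cap Y_{i+1})\cup Y_i \]
only those $K_r$ that meet $Y_{i+1}\setminus Y_i$ make a contribution. So by (2), $P_i$ is always pure, and it is good if some $K_r$ misses $Y_{i+1}\setminus Y_i$.

We show by induction on $i\leq\beta$ that $U\cap Y_i$ is good. For $i=0$ use (1). At limits use \ref{rules}(f) and the purity of the $P_i$. If every $K_r$ meets $Y_{i+1}\setminus Y_i$, then $U\cap Y_{i+1}$ is good by (2). Otherwise $P_i$ is good, and $U\cap Y_{i+1}\fr P_i$ by \ref{rules}(b), because $U\cap Y_i\fr Y_i$.
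\end{proof}

\subsection{Singular compactness}
We can now run Shelah's game and the array construction of \cite{H} and \cite[\S\S3--4]{BR}.

\begin{prop}\label{singular}
Let $Y$ be a model of singular cardinality $\mu$. If all models of smaller cardinality contained in $Y$ are $j$-free, then so is $Y$.
\end{prop}

\begin{proof}
Let $\kappa<\mu$ be an infinite cardinal. A \textsl{position} is a model $W\sub Y$ of cardinality $\kappa$. At position $W$, one player names a set $S\sub Y$ with $|S|\leq\kappa$, and the other must answer with a position $W'\supseteq S$ such that $W\lhd W'$. Define ranks recursively: $W$ has rank at most $\alpha$ if there is a set $S$ all answers to which have rank less than $\alpha$. Let $\W_\kappa$ be the set of positions without a rank. At a position in $\W_\kappa$, every $S$ has an answer in $\W_\kappa$.

We claim that $\W_\kappa$ is non-empty. If it is empty, choose for each position $W$ a set $S(W)$ witnessing its rank. Build a smooth chain of positions $(W_\alpha)_{\alpha<\kappa^+}$ with $S(W_\alpha)\sub W_{\alpha+1}$. Since $\kappa^+<\mu$, its union has a $j$-basis. This basis contains $W_\alpha$ for a closed unbounded set of $\alpha$. If $\alpha<\alpha'$ lie in that set, then $W_\alpha\lhd W_{\alpha'}$ by Lemma~\ref{restrict}, so $W_{\alpha'}$ has smaller rank than $W_\alpha$. This gives an infinite descending sequence of ordinals, proving the claim.

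Let $(\kappa_\alpha)_{\alpha<\cf\mu}$ be a smooth increasing sequence of cardinals with supremum $\mu$ and $\kappa_0>\cf\mu$. Enumerate $Y$ in order type $\mu$. By recursion on $n<\omega$, choose $W_{\alpha,n}\in\W_{\kappa_\alpha}$ for all $\alpha<\cf\mu$, each enumerated in order type $\kappa_\alpha$, such that $W_{\alpha,n}\lhd W_{\alpha,n+1}$. Write $\C_{\alpha,n}=\C(W_{\alpha,n},W_{\alpha,n+1})$. We require that $W_{\alpha,0}$ contain the first $\kappa_\alpha$ elements of $Y$, and that $W_{\alpha,n+1}$ contain
\begin{itemize}
\item[(i)] $W_{\beta,n}$, for all $\beta<\alpha$;
\item[(ii)] the first $\kappa_\alpha$ elements of $W_{\beta,n}$, for all $\beta>\alpha$;
\item[(iii)] the closure of $W_{\alpha,n}\cap W_{\alpha+1,k+1}$ in the club $\C_{\alpha+1,k}$, for all $k<n$.
\end{itemize}
These demands involve at most $\kappa_\alpha$ elements, so they can be met.

Put $Y_\alpha=\bigcup_nW_{\alpha,n}$. By (i) and (ii), these models form a smooth chain with union $Y$. By (iii), $Y_\alpha\cap W_{\alpha+1,k+1}\in\C_{\alpha+1,k}$ for all $k$. Apply Lemma~\ref{chain} to the chain $(W_{\alpha+1,n})_{n\geq1}$ with initial basis $\C_{\alpha+1,0}$. It shows that $Y_\alpha$ belongs to a $j$-basis of $Y_{\alpha+1}$, so $Y_\alpha\lhd Y_{\alpha+1}$. A second application, to the chain $(Y_\alpha)$, shows that $Y$ is $j$-free.
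\end{proof}

At regular cardinals, failure of $j$-freeness yields a stationary set.

\begin{lemma}\label{regular}
Let $\kappa$ be regular and uncountable, and let $(Y_\varepsilon)_{\varepsilon<\kappa}$ be a smooth chain of infinite $j$-free models whose union is not $j$-free.
\begin{itemize}
\item[(a)] After passing to a closed unbounded subchain and reindexing, the relation $Y_\varepsilon\lhd Y_{\varepsilon+1}$ fails for a stationary set of $\varepsilon$.
\item[(b)] Whenever it fails, some model $Y'\sub Y_{\varepsilon+1}$ with $|Y'|\leq|Y_\varepsilon|$ is not $(j-1)$-free over $X\cup Y_\varepsilon$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $E$ be the set of $\varepsilon$ for which $\{\zeta>\varepsilon\mid Y_\varepsilon\lhd Y_\zeta\}$ is non-stationary. If some closed unbounded set missed $E$, we could choose within it a smooth cofinal subchain whose consecutive terms are related by $\lhd$. This contradicts Lemma~\ref{chain}, so $E$ is stationary. Diagonal intersection gives a closed unbounded set in which $Y_\varepsilon\lhd Y_\zeta$ fails whenever $\varepsilon\in E$ and $\varepsilon<\zeta$.

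(b) Choose $Y'\supseteq Y_\varepsilon$ of cardinality $|Y_\varepsilon|$ in a $j$-basis of $Y_{\varepsilon+1}$. Then $Y'\lhd Y_{\varepsilon+1}$, so $Y_\varepsilon\lhd Y'$ must fail by transitivity.
\end{proof}

\section{The construction principle}

We return to arbitrary $m\geq1$.

\begin{prop}\label{getcp}
The variety $\V$ satisfies $\CP_m$.
\end{prop}

\begin{proof}
There is a club on $\lambda$ in which unions of fewer than $m$ members are good and unions of $m$ members are pure. This follows from \ref{rules}(g) if $m=1$, and from Lemma~\ref{onemore} if $m\geq2$. The club is not an $m$-basis, so some union of $m$ members is not good. Intersecting with a suitable countable member $N$, we obtain members $K_1,\dots,K_m\sub N$ whose union $D$ satisfies
\[ D\pu N\qquad\text{but not}\qquad D\fr N. \]
Put
\[ D_i=\bigcup_{k\neq i}K_k,\qquad D^*=K_1\cup\bigcup_{i\neq k}(K_i\cap K_k). \]
Then $\nil\fr D_i\fr N$ for all $i$. For $i\geq2$ we have $K_i\cap D^*=K_i\cap D_i\fr K_i$, and the sets $K_i\setminus D^*$ are pairwise disjoint. Attaching $K_2,\dots,K_m$ one after another, we get $D^*\fr D$ and $D^*\cap D_1\fr D_1$. By cancellation, $A_{D^*}$ and $A_{D^*\cap D_1}$ are stably free.

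Choose disjoint countably infinite sets $W_i$ and $Z_i$ such that
\[ A_{D^*}[W_1]=F(Z_1),\qquad A_{K_i}[W_i]=A_{K_i\cap D^*}[Z_i]\quad(2\leq i\leq m). \]
Let $W=\bigcup_iW_i$, $H=A_D[W]$ and $I=A_N[W]$. Both algebras are countable and free, and $Z=\bigcup_iZ_i$ is a basis of $H$. The map $H\to I$ is pure, hence injective, but it is not stably free. This gives condition (2) of Definition~\ref{cp}.

Each $F(Z\setminus Z_i)\to I$ is stably free. For $i\geq2$, this holds because $F(Z\setminus Z_i)=A_{D_i}[W\setminus W_i]$. For $i=1$, the map is the composite of the stably free maps
\[ F(Z\setminus Z_1)\longrightarrow A_{D^*\cap D_1}[Z\setminus Z_1]=A_{D_1}[W\setminus W_1]\longrightarrow I. \]
Now let $J\sub Z$ have finite intersection with $Z_i$. The map $F\big((Z\setminus Z_i)\cup J\big)\to I$ is pure, hence stably free by Lemma~\ref{finite}. So $F(J)\to I$ is stably free, and $F(J)$ is a free factor of $I[\omega]$ by Lemma~\ref{stable}(c). This is condition (1).
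\end{proof}

\section{Transversals}

It remains to prove $\T_m(\lambda)$. We will find choice functions that are countable-to-one. Such a function becomes injective once every set of the family is multiplied by $\omega$.

\subsection{The case $m\geq2$}
We use the notation of section~\ref{games}. Shrink $\Delta$ so that it consists of infinite models. For $\delta\in\Delta$, every union of members of $\C_\delta$ is then good. In particular $\delta$ is $m$-free over $\nil$, whereas $\lambda$ is not. Shrink $\Delta$ again so that the chain of its members satisfies the conclusion of Lemma~\ref{regular}(a), with $X=\nil$ and $j=m$. Write $\delta'$ for the successor of $\delta$ in $\Delta$. Finally, shrink $\M$ so that for every model $K$ and every $\delta\in\Delta$,
\begin{equation}\label{know}
\text{if $K$ meets $\delta'\setminus\delta$, then $K\cap\delta\in\C_\delta$ and $K\cap\delta'\in\C_{\delta'}$.}
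\end{equation}
The members of $\Delta$ remain models, and the relation $\lhd$ between them is unchanged.

We construct a tree $S$, all of whose final nodes have length $m$. A node $\nu$ of length $l$ carries a union $X_\nu$ of $l$ models, and a model $Y_\nu$ that is not $(m-l)$-free over $X_\nu$. If $l=m$, then $Y_\nu$ is countable and $\lambda_\nu=\aleph_0$. If $l<m$, then $\lambda_\nu=|Y_\nu|$ is regular and uncountable, and $Y_\nu$ is the union of a smooth chain $(Y_{\nu,\varepsilon})_{\varepsilon<\lambda_\nu}$ of smaller infinite models. These are $(m-l)$-free over $X_\nu$ and satisfy the conclusion of Lemma~\ref{regular}(a).

Start with $X_\nil=\nil$, $Y_\nil=\lambda$ and the chain $\Delta$. Given $\nu$ of length $l<m$, let $E_\nu$ be the set of limit ordinals $\varepsilon\geq|Y_{\nu,\varepsilon}|$ at which $Y_{\nu,\varepsilon}\lhd Y_{\nu,\varepsilon+1}$ fails. It is stationary. For $\varepsilon\in E_\nu$, put $\nu\cat\varepsilon$ in $S$ and let $X_{\nu\cat\varepsilon}=X_\nu\cup Y_{\nu,\varepsilon}$. Choose a model
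\[ Y_{\nu\cat\varepsilon}\sub Y_{\nu,\varepsilon+1} \]
of least cardinality that is not $(m-l-1)$-free over $X_{\nu\cat\varepsilon}$. By Lemma~\ref{regular}(b), it exists and has cardinality at most $|\varepsilon|$.

Suppose $l+1<m$. Then this model is uncountable: for a countable model $Y$, the club $\{Y\}$ is a basis of the required kind by \eqref{few}. Its cardinality is regular by Proposition~\ref{singular}, and minimality together with Lemma~\ref{regular}(a) supplies the chain. Suppose instead $l+1=m$. If $Y$ is a model and $X_{\nu\cat\varepsilon}\cap Y$ is not good, then $X_{\nu\cat\varepsilon}\cap Y\cap N\fr N$ fails for some countable model $N$. So $X_{\nu\cat\varepsilon}\cap Y\cap N$ is not good, and minimality makes $Y_{\nu\cat\varepsilon}$ countable. This completes the construction.

For a final node $\eta=(\varepsilon_1,\dots,\varepsilon_m)$, we abbreviate
\[ L=Y_\eta,\qquad M_i=Y_{\eta|(i-1),\,\varepsilon_i},\qquad M_i'=Y_{\eta|(i-1),\,\varepsilon_i+1}. \]
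Then $M_1$ is an ordinal $\delta\in\Delta$ and $M_1'=\delta'$. Moreover $\varepsilon_1>\dots>\varepsilon_m$, the model $L$ is contained in every $M_i'$, and
\begin{equation}\label{bad}
L\cap(M_1\cup\dots\cup M_m)\text{ is not good.}
\end{equation}

The following lemma turns the freeness of $A_\gamma$ into a statement about sets.

\begin{lemma}\label{key}
Let $\eta$ be final, and let $\gamma\in\Delta$ with $\gamma>\delta$. Suppose $K_1,\dots,K_m\in\C_\gamma$ are models such that $L\cap M_i\sub K_i$ for all $i$, and $\delta\in K_i$ for $i\geq2$. Then $K_i$ meets $M_i'\setminus M_i$ for some $i$.
\end{lemma}

\begin{proof}
Suppose not. Then $L\cap K_i=L\cap M_i$ for all $i$. Let $D=K_1\cup\dots\cup K_m$, which is good. We will show that $L\cap D$ is good, contradicting \eqref{bad}.

First we cut $D$ down to $\delta'$. For $\xi\in\Delta$, let $G$ be the union of those $K_i$ that meet $\xi'\setminus\xi$. By \eqref{know}, both $G\cap\xi$ and $G\cap\xi'$ are good. Hence $D\cap\xi\fr D\cap\xi'$ by \ref{rules}(b). By \ref{rules}(d), $D\cap\delta'\fr D$, so $D\cap\delta'$ is good.

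Write $D\cap\delta'=K\cup X$, where
\[ K=K_1\cap\delta'=K_1\cap\delta,\qquad X=(K_2\cup\dots\cup K_m)\cap\delta', \]
and put $H=L\cap\delta=L\cap K$. By \eqref{few}, the set $X$ and its intersection with any model are good. We now proceed in four steps, the last three being applications of \ref{rules}(b).

\begin{itemize}
\item[(1)] By \eqref{bad}, $L$ is not contained in $\delta$, so it meets $\delta'\setminus\delta$. So do $K_2,\dots,K_m$. By \eqref{know}, $H\cup(X\cap\delta)$ is a union of members of $\C_\delta$, hence good.
\item[(2)] The set $H\cup(X\cap K)$ meets $X\cap\delta$ in $X\cap K\fr X\cap\delta$. Hence $H\cup(X\cap K)\fr H\cup(X\cap\delta)$, and $H\cup(X\cap K)$ is good.
\item[(3)] The set $H\cup X$ meets $K$ in $H\cup(X\cap K)\fr K$. Hence $H\cup X\fr K\cup X$, and $H\cup X$ is good.
\item[(4)] The set $L\cap D=H\cup(L\cap X)$ meets $X$ in $L\cap X\fr X$. Hence $L\cap D\fr H\cup X$, and $L\cap D$ is good. \qedhere
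\end{itemize}
\end{proof}

\begin{prop}\label{high}
If $m\geq2$, then $\T_m(\lambda)$ holds.
\end{prop}

\begin{proof}
Write $[Y]^{<\omega}$ for the set of finite subsets of $Y$, and ${}^{<\omega}\varepsilon$ for the set of finite sequences from $\varepsilon$. The sets $B_\nil=\nil$ and
\[ B_{\nu\cat\varepsilon}=\{\nu\}\times[Y_{\nu,\varepsilon}]^{<\omega}\times{}^{<\omega}\varepsilon\times\omega \]
make $S$ a $\lambda$-system of height $m$; note that $|B_{\nu\cat\varepsilon}|=|\varepsilon|$. For final $\eta$, let $s_\eta$ consist of all tuples
\[ \big(\eta|(i-1),\;t,\;(\varepsilon_{i+1},\dots,\varepsilon_m),\;n\big) \]
with $1\leq i\leq m$, $t\in[L\cap M_i]^{<\omega}$ and $n<\omega$. These countable sets form a family based on the system.

Given fewer than $\lambda$ final nodes, choose $\gamma\in\Delta$ above all the corresponding ordinals $\delta$. Let $\cl$ denote closure in the club of models belonging to $\C_\gamma$. For one of the given nodes $\eta$, put $d_1=\nil$ and $d_i=\{\delta\}$ for $i\geq2$. Thus $d_i$ is determined by $\eta|(i-1)$. Apply Lemma~\ref{key} to $K_i=\cl\big((L\cap M_i)\cup d_i\big)$. We obtain an index $i$ and a finite $t\sub L\cap M_i$ such that $\cl(t\cup d_i)$ meets $M_i'\setminus M_i$. Assign to $\eta$ the triple
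\[ \big(\eta|(i-1),\;t,\;(\varepsilon_{i+1},\dots,\varepsilon_m)\big). \]
This triple determines every coordinate of $\eta$ except $\varepsilon_i$, and it determines the countable set $\cl(t\cup d_i)$. For fixed $\nu$, the sets $Y_{\nu,\varepsilon+1}\setminus Y_{\nu,\varepsilon}$ are pairwise disjoint, so only countably many values of $\varepsilon_i$ are possible. The assignment is therefore countable-to-one, and the last coordinate $n$ can be used to make it a transversal.
\end{proof}

\subsection{The case $m=1$}
Here the members of $\Delta$ need not be good, and section~\ref{games} is not available. We argue by contraposition, with $\E$, $\Delta$ and $\C_\delta$ as in section 3.

\begin{lemma}\label{reflect}
Suppose $\T_1(\lambda)$ fails, and let $\K$ be a club on $\lambda$. Then all $\delta$ in some closed unbounded subset of $\Delta$ have the following property. For every countable $S\sub\delta$, there are arbitrarily large $\gamma\in\Delta$ such that $S\sub K\sub\delta$ for some countable $K\in\K\cap\C_\gamma$.
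\end{lemma}

\begin{proof}
Suppose the property fails at each $\delta$ in a stationary set $E\sub\Delta$, as shown by $S_\delta$. Choose a closed unbounded $\Gamma\sub\Delta\cap\K$ such that no suitable $K$ exists for $S_\delta$ when $\delta<\gamma$ lie in $\Gamma$ and $\delta\in E$. We may assume $E\sub\Gamma$. Write $\xi'$ for the successor of $\xi$ in $\Gamma$.

Fix $\gamma\in\Gamma$. Let $\cl$ denote closure in the club of those $K\in\K\cap\C_\gamma$ such that $K\cap\xi\in\C_\xi$ whenever $\xi\in\Gamma$ and $K$ meets $\xi'\setminus\xi$. For $\delta\in E\cap\gamma$, the set $K=\cl(S_\delta)$ must meet $\delta'\setminus\delta$. Otherwise, let $\xi\in\Gamma$ be least above $\delta$ such that $K$ meets $\xi'\setminus\xi$, or $\xi=\gamma$ if there is none. Then $K\cap\delta=K\cap\xi\in\K\cap\C_\xi$, contrary to the choice of $\Gamma$.

So there is a finite $t_\delta\sub S_\delta$ whose closure meets $\delta'\setminus\delta$, and $\delta\mapsto t_\delta$ is countable-to-one on $E\cap\gamma$. Hence the sets $[S_\delta]^{<\omega}\times\omega$, for $\delta\in E$, form an almost free family. It is based on the $\lambda$-system of height $1$ given by $B_{(\delta)}=[\delta]^{<\omega}\times\omega$, a contradiction.
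\end{proof}

\begin{prop}\label{low}
If $m=1$, then $\T_1(\lambda)$ holds.
\end{prop}

\begin{proof}
Suppose $\T_1(\lambda)$ fails. We show that $\lambda$ is $1$-free over $\nil$, using Lemma~\ref{reflect} twice. Let $\Gamma$ be the closed unbounded set that it provides for $\K=\E$.

\textsl{Step 1. Let $\delta\in\Gamma$ and let $e$ be primitive in $A$. There is a finite $Z_\delta(e)\sub Z_\delta$ such that $(e,z)$ is primitive for every finite $z\sub Z_\delta\setminus Z_\delta(e)$.}

Otherwise, there are pairwise disjoint finite sets $z_n\sub Z_\delta$, for $n<\omega$, with no $(e,z_n)$ primitive. Choose $\gamma\in\Delta$ and a countable $K\in\C_\gamma$ such that $K\sub\delta$, all $z_n$ lie in $A_K$, and $e$ lies in $A_\gamma$. We have $A_K=F(Z')$ for some $Z'\sub Z_\gamma$. Take finite sets $b\sub Z'$ and $c\sub Z_\gamma\setminus Z'$ with $e$ in $F(b,c)$. Since $K\sub\delta$, there is a finite $b'\sub Z_\delta$ with $b$ in $F(b')$.

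Some $z_n$ is disjoint from $b'$. Then $(b',z_n)$ is primitive, and so is $(b,z_n)$ by Lemma~\ref{prim}, applied in $A_N$ for a large enough countable $N\in\E$. Thus $(b,z_n)$ is part of a basis of $A_K$, and $(b,c,z_n)$ is part of a basis of $A_\gamma$. By Lemma~\ref{prim} again, $(e,z_n)$ is primitive, a contradiction.

\textsl{Step 2. For $\delta\in\Gamma$, there is a club $\K_\delta$ on $\lambda$ whose countable members $K$ satisfy $K\cap\delta\in\C_\delta$ and $\delta\cup K\pu\lambda$.}

Require that $K\in\E$, that $K\cap\delta\in\C_\delta$, and that $A_{K\cap\delta}$ contain $Z_\delta(e)$ for each primitive $e$ in $A_K$. Write $A_{K\cap\delta}=F(Z')$ with $Z'\sub Z_\delta$. Then $A_{\delta\cup K}=A_K[Z_\delta\setminus Z']$. A basis of $A_K$ together with $Z_\delta\setminus Z'$ is a basis of this algebra, and by Step 1 its finite subsets are primitive in $A$. Purity follows from Lemma~\ref{freeclub}.

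\textsl{Step 3. There is a club $\K\sub\E$ whose countable members $K$ satisfy $K\fr\sup K$.}

Shrink $\Gamma$ so that $\gamma\in\K_\delta$ whenever $\delta<\gamma$ lie in $\Gamma$. Let $\K$ consist of the sets $K\in\E$ that contain $\min\Gamma$, contain the next point of $\Gamma$ above each of their elements, and belong to $\K_\delta$ for all $\delta\in K\cap\Gamma$. Given a countable $K\in\K$, choose an increasing sequence $\delta_n\in K\cap\Gamma$ cofinal in $K$. Then $\nil\fr K\cap\delta_n\fr\delta_n$. Moreover $K\cap\delta_{n+1}\in\K_{\delta_n}$, so $(K\cap\delta_{n+1})\cup\delta_n\pu\delta_{n+1}$. Apply \ref{rules}(f).

\textsl{Step 4. Almost all countable subcomplexes are good.}

Apply Lemma~\ref{reflect} to this $\K$. Almost every countable $H$ belongs to $\K$ and has its supremum $\delta$ in the resulting closed unbounded set. For arbitrarily large $\gamma\in\Delta$, there is then a countable $K\in\K\cap\C_\gamma$ with $H\sub K\sub\delta$. By Step 3, $H\fr\delta$ and $K\fr\delta$. Hence $H\fr K\fr\gamma$.

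Consequently, almost every $N$ is the union of an increasing sequence of sets $N\cap\gamma_n\in\E$, with each $A_H\to A_{N\cap\gamma_n}$ stably free. The maps $A_{N\cap\gamma_n}\to A_{N\cap\gamma_{n+1}}$ are pure. Lemma~\ref{hill}, with every $R_n$ equal to $A_H$, shows that $A_H\to A_N$ is stably free. So $H$ is good.

Finally, take a club whose countable members are good. For any member $K$ and any countable member $N$, we have $K\cap N\fr N$. So $K$ is good, and the club is a $1$-basis of $\lambda$ over $\nil$. This contradicts $m=1$.
\end{proof}

Propositions \ref{getcp}, \ref{high} and \ref{low} prove Theorem~\ref{main}. \qed

\subsection{Comparison with earlier work}
The descent through stationary sets to a countable obstruction is Shelah's method \cite{S2}. The decomposition into finite unions of models that underlies the definition of $m$ goes back to Davies \cite{D}. What we add is the grading by $j$. It stops the descent after exactly $m$ steps, and it makes every union of fewer than $m$ models good.

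The second feature stands in for a property of abelian groups that the axioms of a variety do not provide: a direct summand of a group is a summand of every intermediate subgroup. Lemma~\ref{key} instead passes from $D$ to $L\cap D$ by pushouts of inclusions already known to be stably free on countable approximations.

Purity of unions also needs an argument in a general variety. In the free Boolean algebra on generators $a$ and $z_i$, for $i<\omega_1$, the elements $a\wedge z_i$ generate a free subalgebra. This subalgebra is not freely amalgamated with any countable subalgebra containing $a$, because $a\geq a\wedge z_i$ for all $i$. Lemma~\ref{onemore} and the first two steps of Proposition~\ref{low} exclude such behavior where it matters. For Boolean algebras, Proposition~\ref{low} is close to the reflection theorem of Fuchino and Rinot \cite{FR} on openly generated algebras.

Mekler and Shelah also conjectured that $\CP_n$ never implies $\CP_{n+1}$, and proved this for $n=1$. We do not settle that question, so we do not know which values the invariant $c(\V)$ can take.

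\end{document}
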